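# Amplitude–time law for vortex formation in a shaken Bose–Einstein condensate without dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the amplitude–time diagram of a weakly interacting Bose–Einstein condensate whose magnetic trap is shaken at a fixed frequency. We start from the three-dimensional Gross–Pitaevskii equation, with no damping, rotation or fitted parameter. Let $g$ be the coupling, $\chi$ the anharmonicity of the trap, and $A$ and $t$ the amplitude and duration of the excitation. In the limit of small $g$ and $\chi$, at any ratio $g/\chi$, we prove three results. Below an explicit amplitude proportional to $\sqrt{g/\chi}$, interactions keep the cloud intact. Well above it, and for large $A$, the time-averaged number of vortices in a cross-section is $cA^4F(\chi At)$, with explicit $c$ and $F$. For large $\chi At$, this number remains of order $A^4$ and the vortex array becomes disordered. The product $At$ therefore controls the diagram, as observed by Seman *et al.*, but here it does so through dephasing and not through accumulated energy.

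## I. INTRODUCTION

A superfluid carries vorticity only on quantized lines, and a disordered tangle of such lines is the quantum counterpart of a turbulent flow [1]. Trapped condensates are well suited to the study of these tangles, since their vortices can be imaged and their equation of motion is known. Shaking the confining potential has become a standard way to produce them [2,3].

Seman *et al.* [4] mapped the response of a $^{87}$Rb condensate in the plane of excitation amplitude and duration. They found a bent cloud, countable vortices, turbulence and a granular state. Weak excitation gave no vortices however long it lasted, and the passage to turbulence was governed by the product of amplitude and time. Their two-dimensional simulations produced vortices only with a phenomenological damping, and they regarded the combination of rotation and translation as essential.

Later work has approached this diagram in two ways. Energy-balance estimates equate a pumped energy, taken proportional to $At$, to the energy of a number of vortices [5,6]. Three-dimensional simulations reproduce the observed structures for particular parameters [6,7]. We know of no derivation, from a conservative equation of motion, of the vortex number as a function of amplitude and time. Energy alone cannot supply one, because a displaced harmonic trap moves the cloud rigidly, whatever energy it transfers [8].

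In the present work we give such a derivation, using the anharmonicity that magnetic traps possess. We obtain (*i*) an amplitude below which the cloud stays intact, (*ii*) an asymptotically exact formula for the vortex number, and (*iii*) the time scale on which the vortex array becomes disordered. The results concern weak coupling. They do not describe quantitatively the strongly interacting cloud of Ref. [4], nor its granular phase.

Several ingredients have precedents. Circular shaking of an anharmonic trap has been used to spin up a condensate [9]. The dephasing of a coherent state by anharmonicity is well known [10], and its suppression by interactions was studied in one dimension in Ref. [11]. Averaged equations for trapped condensates, and the extremal role of Gaussians in them, were analyzed in Refs. [12,13]. A few interfering waves are known to form vortex arrays [14], and sums with random quadratic phases were studied in Ref. [15].

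## II. MODEL SYSTEM

We set $\hbar=m=1$ and normalize $\Psi$ to one. The condensate starts in its ground state and obeys

$$
i\partial_t\Psi=\left[-\tfrac12\nabla^2+U(x-x_0(t))+g|\Psi|^2\right]\Psi,\qquad g\ge0, \tag{1}
$$

with

$$
U=\frac{\sqrt{1+2\chi V}-1}{\chi}=V-\frac{\chi}{2}V^2+\dots,\qquad V=\frac12\sum_{j=1}^3\omega_j^2x_j^2 . \tag{2}
$$

This is the Zeeman potential of a field whose squared modulus is quadratic about its minimum. The Zeeman energy at the trap bottom is $1/\chi$. The trap is displaced with the waveform of Ref. [4],

$$
x_0(t)=A\,d\,(1-\cos\Omega t), \tag{3}
$$

where $d$ is a unit vector with nonzero components.

We assume that $(\omega_1,\omega_2,\omega_3,\Omega)$ is Diophantine and that the six numbers $1/(\omega_j\omega_k)$, $j\le k$, are rationally independent. Both conditions hold for almost all frequencies. Define

$$
B_j=\frac{d_j\Omega^2}{\omega_j^2-\Omega^2},\qquad b_j=AB_j,\qquad N_j=\tfrac12\omega_jB_j^2,\qquad \bar n_j=A^2N_j . \tag{4}
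$$

By reflecting axes we take $B_j>0$. The drive excites a free oscillation of amplitude $b_j$ along axis $j$, containing $\bar n_j$ quanta per atom. We also need the positive definite matrix

$$
Q_{jk}=\frac{\omega_j\omega_k}{16}(2+\delta_{jk}),\qquad (Q^{-1})_{jk}=\frac{16}{\omega_j\omega_k}\left(\delta_{jk}-\frac27\right), \tag{5}
$$

and write $Q(n)=n\cdot Qn$.

Put $\Gamma=g/\chi$ and $\kappa=\prod_j(\omega_j/2\pi)^{1/2}$. The diagram is organized by

$$
A_0^2=\frac{\Gamma\kappa}{4\sum_jQ_{jj}N_j}=\frac{8g\kappa}{3\chi\sum_j\omega_j^3B_j^2},\qquad \tau=\chi At. \tag{6}
$$

The weak-coupling limit is $\chi\to0$ at fixed $A$ and $\Gamma$.

We count vortices by their circulation. Let $C_x$ be the circle of radius $\delta/A$ centered at $x$ and perpendicular to the $x_3$ axis. Call $x$ *marked* if $|\Psi|>\delta^2A^{-3/2}$ on $C_x$ and the phase of $\Psi$ winds around $C_x$. Then

$$
n_\delta=\frac{\text{volume of the marked points}}{2b_3\,\pi(\delta/A)^2} \tag{7}
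$$

is the mean number of vortices per cross-section at resolution $\delta$. Every marked circle encloses a zero of $\Psi$, so $n_\delta$ never exceeds the corresponding count of all zeros.

## III. EXCITATION PARAMETERS AND RESULTING STATES

At small amplitude the cloud moves as a whole.

**Theorem 1.** *Let $A<A_0/6$. For every $s_0$,*

$$
\limsup_{\chi\to0}\ \sup_{0\le t\le s_0/\chi}\left[1-\max_G|\langle G|\Psi(t)\rangle|^2\right]\le 9\left(\frac{A}{A_0}\right)^2, \tag{8}
$$

*where $G$ runs over the coherent states of the harmonic trap $V$.*

The bound does not depend on $s_0$.

At large amplitude the vortex number is given by a probability, which we now define. For $\Theta\in(0,\pi)^3$, $\vartheta\in[0,2\pi)^3$, $\sigma\in\{\pm1\}^3$ and $m\in\mathbb Z^3$, put

$$
\eta_j=\sigma_j\Theta_j-\vartheta_j+2\pi m_j,\qquad \nu=\frac{Q^{-1}\eta}{2\tau},\qquad
w_{\sigma m}=\prod_j\exp\left[-\frac{\nu_j^2(1-i\sigma_j\cot\Theta_j)}{4N_j}\right]. \tag{9}
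$$

Let $P(\sigma,m)$ be a linear combination of the 24 monomials

$$
\sigma_j,\qquad m_j,\qquad \sigma_j\sigma_k\ (j<k),\qquad \sigma_jm_k,\qquad m_jm_k\ (j\le k),
$$

with independent coefficients uniform on $[0,2\pi)$. Define

$$
c_\sigma=\sum_m w_{\sigma m}e^{iP(\sigma,m)},\qquad a_{\sigma_1\sigma_2}=\sum_{\sigma_3}c_\sigma, \tag{10}
$$

$$
D=4|a_{++}a_{--}-a_{+-}a_{-+}|^2-\left(|a_{++}|^2+|a_{--}|^2-|a_{+-}|^2-|a_{-+}|^2\right)^2. \tag{11}
$$

Finally, take $\vartheta$ uniform and $\Theta$ with density $(2/\pi^2)\sin^2\Theta_1\sin^2\Theta_2\sin\Theta_3$, and set

$$
F(\tau)=\operatorname{Prob}(D>0). \tag{12}
$$

This function depends on neither $A$ nor $g$.

**Theorem 2.** *Fix $0<\tau_1<\tau_2$ and $\varepsilon>0$, and let a bar denote the time average over $\tau_1<\chi At<\tau_2$. For every sufficiently small $\delta$ there is a number $\Lambda$ with the following property. If $A>\Lambda$, $A>\Lambda A_0$, and $\chi$ is small enough (depending on $A$ and $\Gamma$), then*

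$$
\left|\frac{\overline{n_\delta}}{2\bar n_1\bar n_2}-\overline{F}\right|<\varepsilon. \tag{13}
$$

In short,

$$
n\simeq 2\bar n_1\bar n_2\,F(\chi At). \tag{14}
$$

Positive and negative circulations contribute equally. The same law holds, after relabeling, for sections perpendicular to the other two axes.

We shall see that the wave function is locally a sum of eight plane waves, with amplitudes proportional to $c_\sigma$. Its disorder is measured by the contrast $\mathcal C=\operatorname{Var}|c_\sigma|^2/(\mathbb E|c_\sigma|^2)^2$, where the average is over $P$.

**Theorem 3.** *The function $F$ is continuous and positive for $\tau>0$, and*

$$
\lim_{\tau\to0}F(\tau)=0,\qquad \liminf_{\tau\to\infty}F(\tau)\ge\frac1{48}. \tag{15}
$$

*For almost every $(\Theta,\vartheta)$, $\mathcal C\to0$ as $\tau\to0$. As $\tau\to\infty$,*

$$
1-\mathcal C\sim\left(\frac{\tau_*}{\tau}\right)^3,\qquad 
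\tau_*=\frac{8\sqrt{2\pi}}{7^{1/3}\,(\omega_1\omega_2\omega_3)^{5/6}(B_1B_2B_3)^{1/3}}. \tag{16}
$$

The resulting diagram is summarized below. The last two rows assume large $A$.

| Domain | State |
|---|---|
| $A<A_0/6$ | Intact cloud |
| $A\gg A_0$, small $\chi At$ | Regular wave field, with $n\ll\bar n_1\bar n_2$ |
| $A\gg A_0$, $\chi At\gg\tau_*$ | Disordered vortex lines in all three directions, with $n$ of order $\bar n_1\bar n_2$ |

The curves of constant $n/(\bar n_1\bar n_2)$ are hyperbolas $At=\text{const}$. Because $\delta$ is taken small, some of the vortices counted at small $\tau$ lie in nearly empty regions.

## IV. AVERAGED EQUATION

Let $\hat n_j$ be the number operators of the trap $V$, and let $R_\theta=e^{-i\theta\cdot\hat n}$. We denote coherent states by $|\beta\rangle$ and put $\alpha_j=\sqrt{\bar n_j}$.

The curve $\xi=x_0-b\cos\Omega t$ is a periodic orbit of the shaken harmonic trap. Write $\Psi(x,t)=e^{i\dot\xi\cdot x}\psi(x-\xi,t)$, omitting overall phases from now on. This transformation preserves moduli and winding numbers. With $y=x-\xi$,

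$$
i\partial_t\psi=\left[\omega\cdot\hat n+(U-V)(y-b\cos\Omega t)+\chi\Gamma|\psi|^2\right]\psi, \tag{17}
$$

and $\psi(0)\to|\alpha\rangle$ as $\chi\to0$.

The diagonal elements of $\omega_j^2y_j^2$ and $\omega_j^4y_j^4$ are $\omega_j(n_j+\frac12)$ and $\frac32\omega_j^2(n_j^2+n_j+\frac12)$. Hence the diagonal part of $\frac12V(y-b\cos\Omega t)^2$, averaged over a drive period, is $Q(\hat n-\bar n)+\omega'\cdot\hat n+\text{const}$ for some vector $\omega'$. In the slow time $s=\chi t$, the averaged equation is

$$
i\partial_su=-Q(\hat n-\bar n)u+\Gamma\,\mathcal T(u),\qquad u(0)=|\alpha\rangle, \tag{18}
$$

$$
\mathcal T(u)=\int\frac{d^3\theta}{(2\pi)^3}\,R_{-\theta}\left(|R_\theta u|^2R_\theta u\right).
$$

For a quartic expression, let $\langle\!\langle\cdot\rangle\!\rangle$ mean that we apply $R_\theta$ to each function, integrate over space and average over $\theta$. In the two-particle coordinates $(y\pm y')/\sqrt2$, this average keeps the part of $\delta(y-y')$ that is diagonal in the relative number states $|l\rangle$. Thus

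$$
\langle\!\langle|u|^2|r|^2\rangle\!\rangle=\langle u\otimes r|\Pi|u\otimes r\rangle,\qquad 
\Pi=\kappa\sum_lp_{l_1}p_{l_2}p_{l_3}|l\rangle\langle l|. \tag{19}
$$

Here $p_l=2^{-l}\binom{l}{l/2}$ for even $l$, and $p_l=0$ for odd $l$. In particular, $p_0=1$, $p_l\le\frac12$ for $l\ge1$, and $p_l\le(l+1)^{-1/2}$.

The operator $\Pi$ is bounded and conserves the total number of quanta. With $\hat E=1+\sum_j\hat n_j$, this gives $\|\hat E^k\mathcal T(u)\|\le C_k\|u\|^2\|\hat E^ku\|$, and a similar bound for the linearization. Equation (18) therefore has a global solution in the Schwartz space. It conserves the norm, the energy and each $\langle\hat n_j\rangle$.

**Lemma 1.** *In the weak-coupling limit, uniformly for $t\le s_0/\chi$,*

$$
\|\psi(t)-R_{\vartheta(t)}u(\chi t)\|_{H^2}\to0,\qquad \vartheta(t)=(\omega-\chi\omega')t .
$$

*Proof.* Insert $R_{\omega t}\sum_{k=0}^5\chi^k\Phi_k(\chi t,\omega t,\Omega t)$ into Eq. (17), with $\Phi_k$ smooth in the four angles and Schwartz in $y$. At each order we must invert $\omega\cdot\partial_\theta+\Omega\,\partial_{\theta_0}$. The Diophantine condition permits this on functions of zero mean.

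The first solvability condition is Eq. (18), with $\Phi_0=e^{is\omega'\cdot\hat n}u$. The later ones are linear inhomogeneous equations for the means of the $\Phi_k$, which are solvable by the bounds above. Their initial values are fixed by the usual asymptotic perturbation series of the nondegenerate ground state. We obtain an approximate solution whose residual and initial error are $O(\chi^6)$ in $H^2$.

We estimate the error $r$ in the laboratory frame, where $|\nabla U|\le C\chi^{-1/2}$ and the second derivatives of $U$ are uniformly bounded. Put

$$
\|r\|_*=\|r\|+\chi^2\|\nabla r\|+\chi^4\|\nabla\nabla r\|.
$$

Commutators with $U$ contribute at most $C\chi^{3/2}\|r\|_*$ to its time derivative. The nonlinearity contributes at most $C\chi\|r\|_*$ as long as $\|r\|_\infty\le1$. Gronwall's inequality gives $\|r\|_*\le C\chi^5$ for $t\le s_0/\chi$. Hence $\|r\|_\infty\le C\|r\|_{H^2}\le C\chi$, which closes the estimate. ∎

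## V. INTACT CLOUD

We now prove Theorem 1. A coherent state has $\langle\!\langle|u|^4\rangle\!\rangle=\kappa$, and its quantum numbers are independent Poisson variables. Energy conservation in Eq. (18) therefore reads

$$
\langle Q(\hat n-\bar n)\rangle+\frac\Gamma2\left[\kappa-\langle\!\langle|u|^4\rangle\!\rangle\right]=\sum_jQ_{jj}\bar n_j. \tag{20}
$$

Both terms on the left are nonnegative. If $\Pi_0$ projects onto the relative vacuum, then $\kappa-\Pi\ge\frac\kappa2(1-\Pi_0)$. By Eqs. (6) and (20),

$$
\|(1-\Pi_0)\,u\otimes u\|\le A/A_0\qquad\text{for all }s. \tag{21}
$$

Let $\rho^2=1-\max_\beta|\langle\beta|u\rangle|^2$. A common displacement of both particles commutes with $\Pi_0$, so we may suppose that the maximum occurs at $\beta=0$. Then $u=\sqrt{1-\rho^2}\,|0\rangle+u_\perp$, with $\|u_\perp\|=\rho$. Stationarity at the maximum shows that $u_\perp$ has no component with fewer than two quanta.

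The vectors $\Pi_0|0,n\rangle=\Pi_0|n,0\rangle$ are orthogonal for different $n$, with squared norms $2^{-(n_1+n_2+n_3)}$. The vector $|0\rangle\otimes u_\perp+u_\perp\otimes|0\rangle$ has squared norm $2\rho^2$, of which at most $\rho^2$ lies in the range of $\Pi_0$. Since $\|u_\perp\otimes u_\perp\|=\rho^2$, Eq. (21) gives

$$
\rho\left(\sqrt{1-\rho^2}-\rho\right)\le A/A_0 .
$$

For $\rho\le\frac12$ the parenthesis exceeds $\frac13$, so $\rho\le3A/A_0$. The function $\rho(s)$ is continuous and vanishes initially. If $A<A_0/6$, it can never reach $\frac12$. Translations, boosts and $R_\vartheta$ preserve the family of coherent states, so Lemma 1 yields Eq. (8). ∎

## VI. CALCULATION OF THE VORTEX NUMBER

In this section $A\ge1$ and $\tau=As\le\tau_2$. Constants are independent of $A$ and $\Gamma$.

Let $v(s)=e^{isQ(\hat n-\bar n)}|\alpha\rangle$ be the solution of Eq. (18) without interactions, and put $q(\eta)=\frac14\eta\cdot Q^{-1}\eta$. A Fresnel integral expresses it as a superposition of coherent states:

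$$
R_\vartheta v=\frac{1}{(4\pi s)^{3/2}\sqrt{\det Q}}\int_{\mathbb R^3}d^3\theta\;e^{-iq(\theta-\vartheta)/s}\,e^{i\theta\cdot\bar n}R_\theta|\alpha\rangle. \tag{22}
$$

The integrands below have peaks of width $1/A$ that repeat with period $2\pi$. We separate them by a smooth periodic partition of unity. For a peak at $\theta-\vartheta=\eta$,

$$
\int d^3z\;e^{-iq(\eta+z/A)/s}h(z)=e^{-iq(\eta)/s}\int d^3z\;e^{-i\nu\cdot z}e^{-iq(z)/(sA^2)}h(z), \tag{23}
$$

with $\nu=Q^{-1}\eta/2\tau$. If $sA^2\ge1$ and $h$ lies in a bounded set of Schwartz functions, the last integral is $O((1+|\nu|)^{-4})$. The sum over peaks is then absolutely convergent and uniformly bounded. This remains true when $h$ is multiplied by any linear phase, which only shifts $\nu$.

### A. Interactions above the threshold

**Lemma 2.** *For $\tau\le\tau_2$, $\ \|u-v\|\le C(A_0/A)^2$.*

*Proof.* Let $H(\beta)=|\langle\beta|v\rangle|^2$ and $T=1+sA^2$. With $\mu_j=\alpha_j|\beta_j|$,

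$$
\langle\beta|R_\theta|\alpha\rangle=e^{-\frac12\sum_j(|\beta_j|-\alpha_j)^2}\exp\sum_j\mu_j\left(e^{-i(\theta_j+\arg\beta_j)}-1\right).
$$

Suppose that $sA^2\ge1$ and $\frac12\le|\beta_j|/\alpha_j\le2$ for all $j$. The last factor has one peak per period cell, of the type just described. Equations (22) and (23) then bound $|\langle\beta|v\rangle|$ by $Cs^{-3/2}A^{-3}$ times the first factor.

In all other cases, $|\langle\beta|v\rangle|$ is at most the first factor itself, as one sees in the number basis. Outside the stated range of $\beta$, that factor is $O(e^{-cA^2})$. Since $T\le1+\tau_2A$, we obtain in every case

$$
H(\beta)\le CT^{-3}e^{-\frac12\sum_j(|\beta_j|-\alpha_j)^2}. \tag{24}
$$

Let $K(\beta)=\prod_j(1+|\beta_j|)^{-1}$. The operator

$$
\pi^{-6}\iint K(\beta-\beta')\,|\beta,\beta'\rangle\langle\beta,\beta'|\;d^6\beta\,d^6\beta'
$$

is diagonal in the relative number states. By Jensen's inequality its eigenvalues are at least $\prod_j[1+\sqrt{2(l_j+1)}]^{-1}$, so a constant multiple of it dominates $\Pi$. It follows that $\langle\!\langle|v|^2|r|^2\rangle\!\rangle\le\lambda\|r\|^2$ for every $r$, where

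$$
\lambda=C\sup_{\beta'}\int K(\beta-\beta')H\,d^6\beta
\le C\sup_{\beta'}\left[\int K(\beta-\beta')^{6/5}H\,d^6\beta\right]^{5/6}\le CT^{-5/2}. \tag{25}
$$

The first inequality is Hölder's, with $\int H=\pi^3$. The second follows from Eq. (24), because the integral of $(1+|\beta_j-\beta_j'|)^{-6/5}$ along any circle is bounded independently of its radius.

Now take $r=u-v$. Using $\operatorname{Im}(\bar ru)=\operatorname{Im}(\bar rv)$,

$$
\frac{d}{ds}\|r\|^2=2\Gamma\operatorname{Im}\langle r|\mathcal T(u)\rangle
\le2\Gamma\langle\!\langle|u|^2|v||r|\rangle\!\rangle\le2\Gamma\sqrt{\kappa\lambda}\,\|r\|.
$$

Therefore $\|r\|\le C\Gamma\int_0^\infty(1+sA^2)^{-5/4}ds=C'\Gamma/A^2$, which is the claim. ∎

We take $\chi\to0$ first, and then $A\to\infty$ along any sequence with $A/A_0\to\infty$. By Lemmas 1 and 2, the difference $r=\psi-R_\vartheta v$ satisfies $\|r\|\to0$. Conservation of $\langle\hat n_j\rangle$ gives $\|\nabla r\|\le CA$. The one-dimensional Sobolev inequality on each circle then yields

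$$
\int d^3y\,\max_{C_y}|r|^2\le C_\delta\left(\|r\|^2+A^{-1}\|r\|\,\|\nabla r\|\right)\to0. \tag{26}
$$

Thus $A^{3/2}r$ is uniformly small on $C_y$, except for a set of centers of volume $o(A^3)$.

### B. The local wave field

With $X_j=y_j/b_j$, the integrand of Eq. (22) contains

$$
e^{i\theta\cdot\bar n}\langle y|R_\theta|\alpha\rangle=\prod_j\left(\frac{\omega_j}{\pi}\right)^{1/4}e^{2\bar n_jS(X_j,\theta_j)},
$$

$$
S(X,\theta)=-\tfrac12(X-\cos\theta)^2+i\left(\tfrac12\theta+\tfrac12\sin\theta\cos\theta-X\sin\theta\right).
$$

Write $X_j=\cos\Theta_j$, with $\Theta$ in a compact subset of $(0,\pi)^3$, and let $\tau\ge\tau_1$. Since $\partial_\theta S=i(\cos\theta-X)e^{-i\theta}$, the peaks lie at $\theta_j=\sigma_j\Theta_j+2\pi m_j$. There

$$
\partial_\theta^2S=-i\sin\theta\,e^{-i\theta},\qquad \partial_XS=-i\sin\theta .
$$

After its value at the peak is removed, each profile lies in a bounded set of Schwartz functions. It converges to $\prod_j\exp(-iN_j\sin\theta_j\,e^{-i\theta_j}z_j^2)$. We evaluate the Gaussian integrals in Eq. (23) and sum by dominated convergence. Uniformly for bounded $Y$,

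$$
A^{3/2}(R_\vartheta v)(y+Y/A)=W\sum_{\sigma,m}w_{\sigma m}\,e^{iP_A(\sigma,m)}\,e^{-i\sum_j\sigma_jk_jY_j}+o(1). \tag{27}
$$

Here $w_{\sigma m}$ is given by Eq. (9), and

$$
k_j=\omega_jB_j\sin\Theta_j,\qquad W^2=\frac{1}{(4\pi\tau)^3\det Q}\prod_j\frac{\sqrt{\pi\omega_j}}{N_j\sin\Theta_j},
$$

$$
P_A=-\frac A\tau q(\eta)+2\pi m\cdot\bar n+\sum_j\sigma_j\left[\bar n_j(\Theta_j-\sin\Theta_j\cos\Theta_j)+\frac{\Theta_j}2-\frac\pi4\right]. \tag{28}
$$

Choose $t$ uniformly in the window of Theorem 2, and $y$ uniformly in the region considered. As $\chi\to0$, the angle $\vartheta(t)$ becomes uniform and independent of $\tau$, because the $\omega_j$ are rationally independent. Apart from a constant, $P_A$ is a combination of the 24 monomials of Sec. III.

**Lemma 3.** *As $A\to\infty$, these 24 coefficients become uniform modulo $2\pi$, mutually independent, and independent of $(\Theta,\vartheta,\tau)$.*

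*Proof.* By Weyl's criterion, it suffices to show that the exponential of each nontrivial integer combination of the coefficients averages to zero against smooth test functions.

If the combination includes the coefficient of some $\sigma_j$, its derivative in $\Theta_j$ is of order $A^2$. Integration by parts gives the result.

Otherwise the combination equals a constant plus $(A/\tau)p(\Theta,\vartheta)$. Up to fixed nonzero factors, the contributions to the polynomial $p$ are as follows.

| Monomial | Contribution to $p$ |
|---|---|
| $\sigma_j\sigma_k$ | $(Q^{-1})_{jk}\Theta_j\Theta_k$ |
| $m_j$ | $(Q^{-1}\vartheta)_j$ |
| $\sigma_jm_k$ | $(Q^{-1})_{jk}\Theta_j$ |
| $m_jm_k$ | $(2-\delta_{jk})(Q^{-1})_{jk}$ |

The four groups cannot cancel one another. No cancellation occurs within a group, because $Q^{-1}$ is invertible and its six entries are rationally independent. Hence $p\ne0$ almost everywhere, and the $\tau$ integral tends to zero by the Riemann–Lebesgue lemma. ∎

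By Eqs. (26) and (27), the field $A^{3/2}\psi(y+Y/A)$ on the counting circle converges in distribution, in the uniform norm and up to an overall phase, to

$$
f(Y)=W\sum_\sigma c_\sigma\,e^{-i\sum_j\sigma_jk_jY_j}. \tag{29}
$$

Averaging over $\vartheta$ turns the sum over $m$ into a Gaussian integral, and gives the mean density $\prod_j(\pi B_j\sin\Theta_j)^{-1}$. Its integral over the scaled box $|y_j/A|<B_j$ equals one. A large enough compact part of the box therefore contains all but an arbitrarily small part of the time-averaged mass. By Chebyshev's inequality, the marked volume elsewhere is an arbitrarily small multiple of $A^3$ at fixed $\delta$.

### C. Counting the zeros

In the plane $Y_3=0$, put $Z_j=-k_jY_j$. Then

$$
f/W=e^{iZ_1}f_++e^{-iZ_1}f_-,\qquad f_\pm=a_{\pm+}e^{iZ_2}+a_{\pm-}e^{-iZ_2}.
$$

A zero requires the vanishing of

$$
|f_+|^2-|f_-|^2=h_0+2\operatorname{Re}\left(h_1e^{2iZ_2}\right),
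$$

where

$$
h_0=|a_{++}|^2+|a_{+-}|^2-|a_{-+}|^2-|a_{--}|^2,\qquad h_1=a_{++}\bar a_{+-}-a_{-+}\bar a_{--}.
$$

Expansion shows that $4|h_1|^2-h_0^2=D$. If $D<0$, there are no zeros. If $D>0$, there are two simple roots $Z_2$ modulo $\pi$, and each determines one $Z_1$ modulo $\pi$. Each cell of area $\pi^2/k_1k_2$ then contains one nondegenerate vortex and one antivortex.

The case $D=0$ has probability zero. Indeed, each $a_{\sigma_1\sigma_2}$ is a nontrivial analytic function of the coefficients of $\sigma_3$ and $m_j$, so it is almost surely nonzero. The coefficient $\varphi$ of $\sigma_1\sigma_2$ multiplies $a_{++}a_{--}$ by $e^{2i\varphi}$ and $a_{+-}a_{-+}$ by $e^{-2i\varphi}$, without changing any modulus. Thus $D$ depends nontrivially on $\varphi$.

Convergence in distribution places the limiting probability of marking between two probabilities for $f$. These are defined by nonzero winding together with $\min|f|>\delta^2$ and $\min|f|\ge\delta^2$, respectively.

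The law of $f$ is translation invariant, since a translation only shifts the coefficients of the $\sigma_j$. A small circle enclosing a nondegenerate zero is marked unless it passes within $O(\delta^2)$ of that zero. After division by $\pi\delta^2$, both probabilities are therefore bounded by $2k_1k_2/\pi^2$. As $\delta\to0$, both tend to

$$
\frac{2k_1k_2}{\pi^2}\operatorname{Prob}(D>0\mid\Theta,\tau).
$$

We insert this into Eq. (7), with $d^3y=A^3\prod_jB_j\sin\Theta_j\,d\Theta_j$. Dominated convergence gives the time average of

$$
\frac{A^4\omega_1\omega_2B_1^2B_2^2}{\pi^2}\int d^3\Theta\,\sin^2\Theta_1\sin^2\Theta_2\sin\Theta_3\,\operatorname{Prob}(D>0\mid\Theta,\tau)=2\bar n_1\bar n_2F(\tau).
$$

The sequence with $A\to\infty$ and $A/A_0\to\infty$ was arbitrary, so Theorem 2 follows. ∎

## VII. TANGLED STATE

It remains to prove Theorem 3. Continuity of $F$ follows from $\operatorname{Prob}(D=0)=0$.

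As $\tau\to0$, for almost every $(\Theta,\vartheta)$, a single label $(\sigma,m)$ minimizes $\sum_j\nu_j^2/N_j$. Its weight eventually dominates the sum of all the others, so $D<0$ and $F\to0$. The same argument at fixed $\sigma$ gives $\mathcal C\to0$.

For the other statements, fix $(\Theta,\vartheta)$ and average over $P$. Write $\zeta=(\sigma,m)$. The mean of $e^{i[P(\zeta_1)+P(\zeta_2)-P(\zeta_3)-P(\zeta_4)]}$ vanishes unless the pairs $(\zeta_1,\zeta_2)$ and $(\zeta_3,\zeta_4)$ have equal sums and equal sums of tensor squares. In that case $\zeta_1-\zeta_2=\pm(\zeta_3-\zeta_4)$, so the pairs coincide. It follows that

$$
1-\mathcal C=\frac{\sum_m|w_{\sigma m}|^4}{\left(\sum_m|w_{\sigma m}|^2\right)^2}\sim\frac{\pi^{3/2}}{8\tau^3\det Q\,\sqrt{N_1N_2N_3}}\qquad(\tau\to\infty),
$$

where we have evaluated the two Riemann sums. Since $\det Q=7(\omega_1\omega_2\omega_3)^2/16^3$, this is Eq. (16).

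Let $I,J$ label the four pairs $(\sigma_1,\sigma_2)$, and put $M_I=\mathbb E|a_I|^2=\sum_{\sigma_3,m}|w_{\sigma m}|^2$. The same pairing rule gives

$$
\mathbb E|a_I|^4\le2M_I^2,\qquad \mathbb E|a_I|^2|a_J|^2=M_IM_J\quad(I\ne J),\qquad \mathbb E\,a_{++}a_{--}\bar a_{+-}\bar a_{-+}=0.
$$

Expanding Eq. (11), we obtain

$$
\mathbb ED\ge2\sum_{I<J}M_IM_J-2\sum_IM_I^2. \tag{30}
$$

If all four $M_I$ equal $M$, the right side is $4M^2$. At any fixed $\tau$, the four values coincide in the limit $\Theta_1,\Theta_2\to0$. Thus $\mathbb ED>0$ on an open set, and $F(\tau)>0$.

As $\tau\to\infty$, all four $M_I$ are asymptotic to a common value $M$, for every $(\Theta,\vartheta)$. To turn Eq. (30) into a probability bound we need a higher moment.

Condition on the coefficients of the monomials quadratic in $(\sigma_3,m)$. Apart from a constant, the remaining phase in $a_I$ is linear in $(\sigma_3,m)$. Its coefficient vector is $L_0+\sigma_1L_1+\sigma_2L_2$, where the $L_i$ are independent and uniform on the four-torus. For two different $I$, these vectors are independent and uniform. Parseval's identity then gives

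$$
\mathbb E|a_I|^4|a_J|^2=M_J\,\mathbb E|a_I|^4\le2M_I^2M_J\qquad(I\ne J).
$$

Put $u_1=|a_{++}a_{--}|$, $u_2=|a_{+-}a_{-+}|$ and $Z=2|a_{++}a_{--}-a_{+-}a_{-+}|$. The last inequality implies $\mathbb Eu_i^3\le(2+o(1))M^3$. Averaging only over the coefficient $\varphi$ of $\sigma_1\sigma_2$,

$$
\mathbb E_\varphi Z^2=4(u_1^2+u_2^2),\qquad \mathbb E_\varphi Z^4\le24(u_1^2+u_2^2)^2.
$$

The Cauchy–Schwarz inequality gives $\mathbb E_\varphi Z^3\le8\sqrt3\,(u_1^3+u_2^3)$, and hence $\mathbb EZ^3\le(32\sqrt3+o(1))M^3$. Since $D\le Z^2$, Hölder's inequality gives

$$
(4-o(1))M^2\le\mathbb E\left[Z^2\,\mathbf 1_{D>0}\right]\le(\mathbb EZ^3)^{2/3}\operatorname{Prob}(D>0)^{1/3}.
$$

The conditional probability is therefore at least $4^3/(32\sqrt3)^2-o(1)=1/48-o(1)$. Fatou's lemma in $(\Theta,\vartheta)$ completes the proof. ∎

## VIII. CONCLUSIONS

We have followed a weakly interacting condensate from its ground state to a disordered array of vortex lines, under a fixed-frequency excitation and without dissipation. Three features of the amplitude–time diagram follow from the equation of motion.

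(i) Interactions protect the cloud below an amplitude of order $A_0\propto\sqrt{g/\chi}$. For large $A_0$, Theorems 1 and 2 together show that this scale is correct up to constant factors.

(ii) Well above that amplitude, the vortex number obeys Eq. (14). Translation of the trap is sufficient, and neither damping nor rotation is required.

(iii) The vortex filling and the disorder depend on amplitude and time only through $\chi At$, with the crossover scale given by Eq. (16).

The averaged dynamics conserves each $\langle\hat n_j\rangle$, so no net energy accumulates while the vortices appear. The factor $At$ arises because the cloud contains a spread of order $A$ in each quantum number, and therefore a spread of order $\chi A$ in its oscillation frequencies. Hyperbolic boundaries are thus not, by themselves, evidence for an energy threshold.

The results are asymptotic, and we give no rate for the weak-coupling limit. The vortices are singularities of an interference field, with cores set by the local wavelength and not by the healing length. We have not established an energy cascade. Extending the law to axially symmetric traps and to the Thomas–Fermi regime of Ref. [4], and deriving its granular phase, remain open problems.

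## REFERENCES

[1] R. P. Feynman, Prog. Low Temp. Phys. **1**, 17 (1955).

[2] E. A. L. Henn, J. A. Seman, G. Roati, K. M. F. Magalhães, and V. S. Bagnato, Phys. Rev. Lett. **103**, 045301 (2009).

[3] N. Navon, A. L. Gaunt, R. P. Smith, and Z. Hadzibabic, Nature **539**, 72 (2016).

[4] J. A. Seman *et al.*, Laser Phys. Lett. **8**, 691 (2011); arXiv:1007.4953.

[5] R. F. Shiozaki, G. D. Telles, V. I. Yukalov, and V. S. Bagnato, Laser Phys. Lett. **8**, 393 (2011); V. S. Bagnato and V. I. Yukalov, arXiv:1306.0782.

[6] V. I. Yukalov, A. N. Novikov, and V. S. Bagnato, arXiv:1506.01225.

[7] H. A. J. Middleton-Spencer *et al.*, arXiv:2204.08544.

[8] J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).

[9] S. Kang *et al.*, arXiv:1411.1847.

[10] G. J. Milburn, Phys. Rev. A **33**, 674 (1986); I. Sh. Averbukh and N. F. Perelman, Phys. Lett. A **139**, 449 (1989).

[11] M. Herrera, T. M. Antonsen, E. Ott, and S. Fishman, arXiv:1212.2850. See also S. Moulieras *et al.*, arXiv:1107.0259.

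[12] E. Faou, P. Germain, and Z. Hani, arXiv:1308.6267; P. Germain, Z. Hani, and L. Thomann, arXiv:1501.03760.

[13] J. Fennell, arXiv:1804.08190.

[14] J. F. Nye and M. V. Berry, Proc. R. Soc. Lond. A **336**, 165 (1974); K. O'Holleran, M. J. Padgett, and M. R. Dennis, Opt. Express **14**, 3039 (2006).

[15] J. Marklof, Duke Math. J. **97**, 127 (1999).
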